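\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Frames for Cartan Subalgebras]
{Frames for Cartan Subalgebras of Dimension Drop Interval Algebras and an AD Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of two theorems of Cui. The first classifies the non-degenerate Cartan subalgebras of $M_m(\widetilde{\mathbb I}_p)$ by double cosets of permutations, and says that there are no others exactly when $m$ and $p$ are coprime. We prove it from the definitions by following an orthonormal basis of eigenvectors towards the ends of the interval. The second provides, in one AD algebra, infinitely many nonconjugate $\mathrm C^*$-diagonals whose spectrum is the dense amalgam of circles. We prove it without groupoids.
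\end{abstract}

\maketitle

\section{Introduction}

By the work of Kumjian \cite{K} and Renault \cite{R}, a Cartan subalgebra presents a $\mathrm C^*$-algebra as the algebra of a twisted groupoid. To count such presentations is to classify Cartan subalgebras up to conjugacy, by which we always mean conjugacy by an automorphism. Li and Renault \cite{LR} studied this problem for homogeneous algebras, Barlak and Raum \cite{BR} for dimension drop algebras, and Li \cite[Section~2]{L2} for diagonals in one-dimensional noncommutative CW complexes. In the last two papers a diagonal is modelled by a permutation, and conjugacy is described through an associated graph.

Cui \cite{C} recently showed that the graph does not determine the conjugacy class, and found the correct invariant for the algebras
\[
M_m(\widetilde{\mathbb I}_p)=\{f\in C([0,1],M_p\otimes M_m):f(0),f(1)\in1_p\otimes M_m\}.
\]
Write $\underline n=\{1,\dots,n\}$ and $K=\Sym(\underline p)\times\Sym(\underline m)\subseteq\Sym(\underline p\times\underline m)$. For $\sigma\in\Sym(\underline p\times\underline m)$, fix a continuous unitary function $u^\sigma$ which equals the permutation matrix $\sigma$ on $[0,1/3]$ and $1$ on $[2/3,1]$. The twisted standard Cartan subalgebra $B_\sigma$ consists of those $f\in M_m(\widetilde{\mathbb I}_p)$ for which $(u^\sigma)^*fu^\sigma$ is diagonal. One calls a Cartan subalgebra non-degenerate when its fibres at $0$ and $1$ are $m$-dimensional.

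\begin{maintheorem}[{\cite[Theorem~1]{C}}; see Theorems~\ref{classification} and~\ref{divisor}]\label{one}
Up to conjugacy, the non-degenerate Cartan subalgebras of $M_m(\widetilde{\mathbb I}_p)$ are the algebras $B_\sigma$, and $B_\sigma$ is conjugate to $B_\pi$ if and only if $\sigma\in K\pi K\cup K\pi^{-1}K$. Degenerate Cartan subalgebras exist if and only if $\gcd(m,p)>1$.
\end{maintheorem}

The proof in \cite{C}, like that in \cite{BR}, first establishes uniqueness for one-sided dimension drop algebras. This takes semiprojectivity, two polar decompositions, a reduction to a corner, the Li--Renault theorem, and several extensions and gluings of automorphisms. The last assertion is deduced from \cite[Section~4]{BR}.

We keep the subalgebra fixed and change only its basis of eigenvectors, which we call a frame. The idea of lifting endpoint matrix units to normalizers comes from \cite[Section~3]{BR} and \cite[Theorem~3.3]{C}. The simplification is to apply these normalizers, uncorrected, to $p$ eigenvectors. The results are almost orthogonal eigenvectors, and are therefore exactly orthogonal. This gives one frame adapted to each endpoint, and the permutation relating the two frames yields both the normal form and the invariant. The last assertion becomes a count of dimensions.

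The second theorem concerns the AD algebra $\mathcal A=\varinjlim M_{3^n}(\widetilde{\mathbb I}_2)$ of \cite[Section~5.1]{C}, whose definition is recalled in Section~\ref{limit}. It is shown there that $\mathcal A$ is simple with $K_1(\mathcal A)\cong\mathbb Z/2\mathbb Z$, but we shall not need this. Let $\widetilde\sqcup(S^1)$ be \'Swi\k{a}tkowski's dense amalgam of circles \cite{S}.

\begin{maintheorem}[{\cite[Theorem~4]{C}}; see Proposition~\ref{diagonal} and Theorems~\ref{amalgam} and~\ref{nonconjugate}]\label{two}
There are pairwise nonconjugate $\mathrm C^*$-diagonals $B^{[1]},B^{[2]},\dots$ in $\mathcal A$, each isomorphic to $C(\widetilde\sqcup(S^1))$.
\end{maintheorem}

The diagonals, and the idea of counting related points on a circle, are Cui's. In \cite{C} the count is made in the Weyl groupoid, using Li's description \cite{L1} of the groupoid of an inductive limit. We replace this by a short computation with linear functionals, the eigenfunctionals of Donsig and Pitts \cite{DP}. Beyond textbook facts, the only result we use without proof is the topological characterization of $\widetilde\sqcup(S^1)$. It is also used in \cite{C}, and plays no part in Theorem~\ref{one}. We do not revisit the supplementary results of \cite{C} on splitting interval algebras and on tensoring with the Jiang--Su algebra.

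Section~\ref{prelim} introduces frames. Theorem~\ref{one} is proved in Section~\ref{blocks} and Theorem~\ref{two} in Section~\ref{limit}.

\section{Preliminaries}\label{prelim}

Let $B$ be a subalgebra of a unital $\mathrm C^*$-algebra $A$. An element $x\in A$ is a \emph{normalizer} if $xBx^*\cup x^*Bx\subseteq B$. Products and adjoints of normalizers are normalizers. We call $B$ a \emph{Cartan subalgebra} if it is maximal abelian, its normalizers have dense span, and there is a faithful conditional expectation $E\colon A\to B$. It is a \emph{$\mathrm C^*$-diagonal} if, in addition, each character of $B$ has only one extension to a state of $A$.

Until Section~\ref{limit} we write
\[
A=M_m(\widetilde{\mathbb I}_p),\qquad M=M_p\otimes M_m,\qquad F=1_p\otimes M_m,\qquad B_t=\{b(t):b\in B\}.
\]
Let $D\subseteq M$ be the diagonal matrices and $\Delta\colon M\to D$ the usual expectation. A matrix is \emph{monomial} if no row or column has two nonzero entries. The monomial matrices form a closed set, and they are the normalizers of $D$. A matrix function is called diagonal or monomial if all its values are. The letter $\epsilon$ denotes an endpoint, $0$ or $1$.

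\begin{definition}
A \emph{path} is a continuous map $u\colon(0,1)\to U(M)$, which need not converge at the endpoints. We call $u$ a \emph{frame} of the algebra
\[
B(u)=\{f\in A:u^*fu\text{ is diagonal on }(0,1)\}.
\]
\end{definition}

Bump functions show that $B(u)_t=u(t)Du(t)^*$ for $0<t<1$. Hence $B(u)$ is maximal abelian, and for $x\in A$,
\begin{align}
B(u)=B(v)&\iff u^*v\text{ is monomial},\label{same}\\
x\text{ normalizes }B(u)&\iff u^*xu\text{ is monomial}.\label{normal}
\end{align}
As $(0,1)$ is connected, a monomial path $w$ has the form $\tau\lambda$, with $\tau$ a constant permutation and $\lambda$ a diagonal path. We put $[w]=\tau$. This map is multiplicative.

The next lemma is a form of a result of \cite{LR}. We include a direct proof.

\begin{lemma}\label{frame}
Every Cartan subalgebra $B\subseteq A$ has a frame.
\end{lemma}

\begin{proof}
Since $B$ contains the centre $C([0,1])$, the expectation is $C([0,1])$-linear. Thus $E(f)(t)=E_t(f(t))$ for conditional expectations $E_t\colon A_t\to B_t$. For $0<t<1$ these form a continuous family of idempotents on $M$, so $k=\dim B_t$ is constant.

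Fix $t_0\in(0,1)$, and choose a self-adjoint $b\in B$ such that $b(t_0)$ generates $B_{t_0}$. Functional calculus gives $q_1,\dots,q_k\in B$ whose values near $t_0$ are nonzero orthogonal projections. These values span $B_t$, by dimension. If $f\in A$ is supported near $t_0$, then $q_ifq_i$ commutes with $B$ and so belongs to $B$. Hence $q_i(t)$ has rank one near $t_0$.

The minimal projections of the algebras $B_t$ therefore form a $pm$-sheeted covering of $(0,1)$. Coverings and line bundles over an interval are trivial, so we can choose continuous unit vectors in their ranges. Take these as the columns of $u$. Then $B\subseteq B(u)$, and equality holds by maximality.
\end{proof}

All our examples come from the following criterion.

\begin{lemma}\label{criterion}
Let $u\colon[0,1]\to U(M)$ be continuous.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that each $u(\epsilon)^*Fu(\epsilon)$ is spanned by monomial matrices $a$ with $\Delta(a)\in\{0,a\}$. Then $B(u)$ is Cartan, with expectation $E(f)=u\Delta(u^*fu)u^*$, and $B(u)_\epsilon=F\cap u(\epsilon)Du(\epsilon)^*$.
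\item Suppose that each $u(\epsilon)$ has the form $(1_p\otimes W)S$, with $W$ unitary and $S$ a permutation. Then $B(u)$ is a non-degenerate $\mathrm C^*$-diagonal. This applies to $B_\sigma=B(u^\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Delta$ preserves $u(\epsilon)^*Fu(\epsilon)$. So $E$ is a faithful expectation of $A$ onto $B(u)$, and evaluating it at $\epsilon$ gives the fibre. For $f\in A$ put $g=u^*fu$ and write $g(t)=(1-t)g(0)+tg(1)+g_0(t)$. Expand $g(0)$ and $g(1)$ in the given monomial matrices, and $g_0$ in matrix units. Conjugating back by $u$ expresses $f$ as a sum of elements of $A$, which are normalizers by \eqref{normal}.

(2) Apply (1) with the matrices $S^*(1_p\otimes e_{jk})S$. It shows that $B(u)_t$ is maximal abelian in the matrix algebra $A_t$ for all $t\in[0,1]$. A state extending a given character of $B(u)$ is evaluation at some $t$ on the centre. It therefore factors through $A_t$, where the extension is unique.
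\end{proof}

\section{Cartan subalgebras of the building blocks}\label{blocks}

\subsection{Adapted frames and conjugacy classes}

\begin{definition}
Let $G_\epsilon$ be the set of paths $w$ such that, for every $a\in F$, the matrix $w(t)aw(t)^*$ converges to an element $\theta(a)$ of $F$ as $t\to\epsilon$.
\end{definition}

Here $\theta$ is an isometric endomorphism of $F$, hence an automorphism, and $w(t)^*\theta(a)w(t)\to a$. It follows that $G_\epsilon$ is a group. It contains $K$. Each $w\in G_0\cap G_1$ defines an automorphism $\Ad w$ of $A$, which carries $B(u)$ onto $B(wu)$.

\begin{lemma}\label{adapted}
A non-degenerate Cartan subalgebra $B\subseteq A$ has a frame in $G_\epsilon$. If $v$ and $v'$ are two such frames, then $[v^*v']\in K$.
\end{lemma}

\begin{proof}
By symmetry let $\epsilon=0$. Choose matrix units $s_{jk}$ of $F$ with $s_{jj}\in B_0$. The values of the normalizers at $0$ span $F$, so for each $j$ some normalizer $x$ has $s_{jj}x(0)s_{11}\ne0$. Multiplying it on both sides by elements of $B$ gives a normalizer $x_j$ with $x_j(0)=s_{j1}$.

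Let $u$ be any frame of $B$. By functional calculus there is $q\in B$ with $q(0)=s_{11}$ which is projection-valued near $0$. There $u^*qu$ is a constant diagonal projection of rank $p$. Let $\xi_1(t),\dots,\xi_p(t)$ be the corresponding columns of $u(t)$, and put
\[
\eta_{ij}(t)=x_j(t)\xi_i(t),\qquad(i,j)\in\underline p\times\underline m.
\]
The functions $x_{j'}^*x_j-\delta_{jj'}q$ and $s_{kl}x_j-\delta_{lj}x_k$ vanish at $0$. Hence, as $t\to0$,
\begin{equation}\label{limits}
\langle\eta_{ij},\eta_{i'j'}\rangle\to\delta_{ii'}\delta_{jj'},
\qquad s_{kl}\eta_{ij}-\delta_{lj}\eta_{ik}\to0.
\end{equation}
By \eqref{normal}, each $\eta_{ij}(t)$ is a multiple of a column of $u(t)$, so any two are parallel or orthogonal. By the first limit they are nonzero and pairwise orthogonal on some interval $(0,t_0]$. Let $v(t)$ have the columns $\eta_{ij}(t)/\|\eta_{ij}(t)\|$ there, and put $v(t)=u(t)u(t_0)^*v(t_0)$ for $t\ge t_0$. Then $v$ is a frame of $B$ by \eqref{same}, and \eqref{limits} gives $v(1_p\otimes e_{kl})v^*\to s_{kl}$. Thus $v\in G_0$.

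For the second assertion, let $z$ be a limit point of $v(t)^*v'(t)$ as $t\to0$. It is a monomial unitary with permutation $[v^*v']$, and $zFz^*=F$. Automorphisms of $F$ are inner and the commutant of $F$ is $M_p\otimes1_m$, so $z=z_1\otimes z_2$. Both factors must be monomial, which gives $[v^*v']\in K$.
\end{proof}

\begin{theorem}\label{classification}
Each non-degenerate Cartan subalgebra $B\subseteq A$ is conjugate to some $B_\sigma$. The algebras $B_\sigma$ and $B_\pi$ are conjugate exactly when $\sigma\in K\pi K\cup K\pi^{-1}K$.
\end{theorem}

\begin{proof}
Say that $B$ has \emph{type} $\sigma$ if it has frames $u_0\in G_0$ and $u_1\in G_1$ with $[u_0^*u_1]=\sigma$. Either frame may be multiplied on the right by any element of $K$. By Lemma~\ref{adapted}, the types of $B$ thus form exactly one double coset of $K$. The frames $u^\sigma\sigma^{-1}$ and $u^\sigma$ show that $B_\sigma$ has type $\sigma$.

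Suppose that $B$ has type $\sigma$, so that $u_1=u_0\sigma\lambda$ with $\lambda$ diagonal. Choose a diagonal path $\lambda'$ equal to $\lambda^*$ near $0$ and to $1$ near $1$. The path $w=u_1\lambda'(u^\sigma)^*$ equals $u_0$ near $0$ and $u_1$ near $1$. So $w\in G_0\cap G_1$, and $\Ad w$ carries $B_\sigma$ onto $B(u_1\lambda')=B$.

It remains to see how automorphisms change types. For $w\in G_0\cap G_1$, the automorphism $\Ad w$ replaces $u_\epsilon$ by $wu_\epsilon$, and preserves types. For a homeomorphism $\gamma$ of $[0,1]$, the automorphism $f\mapsto f\circ\gamma$ preserves types if $\gamma$ is increasing. If $\gamma$ is decreasing, it exchanges the roles of $u_0$ and $u_1$, and inverts types.

These two kinds generate $\operatorname{Aut}(A)$. Indeed, after composing with one of the second kind, a given automorphism $\alpha$ fixes the centre and so acts fibrewise. Over $(0,1)$ it is a continuous map into $\operatorname{Aut}(M)=U(M)/\mathbb T$, which lifts to a path $w$. Applying $\alpha$ to the constant functions in $A$ shows that $w\in G_0\cap G_1$, and $\alpha=\Ad w$.
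\end{proof}

\subsection{Degenerate Cartan subalgebras}

The next theorem contains the last assertion of Theorem~\ref{one}. The coprimality criterion and the degenerate examples go back to \cite[Section~4]{BR}. The passage to a limiting basis is used for splitting interval algebras in \cite[Lemma~4.2]{C}.

\begin{theorem}\label{divisor}
As $B$ ranges over the Cartan subalgebras of $A$, the values of $\dim B_\epsilon$ are the numbers $m/d$, where $d$ is a common divisor of $m$ and $p$.
\end{theorem}

\begin{proof}
Let $u$ be a frame of $B$, and let $\Xi$ be the orthonormal basis formed by the columns of a limit point of $u(t)$ as $t\to\epsilon$. In this basis $B_\epsilon$ is diagonal. By \eqref{normal} the values of the normalizers at $\epsilon$ are monomial in this basis, and they span $F$. Moreover,
\begin{equation}\label{state}
\langle a\xi,\xi\rangle=\langle E_\epsilon(a)\xi,\xi\rangle\qquad(a\in F,\ \xi\in\Xi).
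\end{equation}
Indeed, for $0<t<1$ a rank-one projection $q\in B_t$ satisfies $qaq=E_t(qaq)=qE_t(a)q$, and $E_t(a)\to E_\epsilon(a)$.

Let now $q$ be a minimal projection of $B_\epsilon$, of rank $d_q$ in $F\cong M_m$. Its range has a basis $\Xi_q\subseteq\Xi$. By \eqref{state}, all $\xi\in\Xi_q$ define the same state on $F$. This state equals their average, $\Tr(q\,\cdot\,)/\Tr(q)$. So $a\xi=0$ if and only if $aq=0$, and
\[
\dim F\xi=\dim Fq=md_q\qquad(\xi\in\Xi_q).
\]
Since $F$ is spanned by monomial matrices, each $F\xi$ is spanned by a subset of $\Xi$. For $\xi,\eta\in\Xi$, the relation $\eta\in F\xi$ therefore means $\langle F\xi,\eta\rangle\ne\{0\}$. It is symmetric, so it implies $F\eta=F\xi$. Hence $\C^{pm}$ is the direct sum of the distinct spaces $F\xi$. The simple algebra $F$ acts faithfully on each of them, so each meets every $\Xi_q$. Thus all $d_q$ have the same value $d$. We conclude that $m=d\dim B_\epsilon$ and that $md$ divides $pm$.

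Conversely, let $d$ divide $m$ and $p$, and write
\[
\C^p\otimes\C^m=\C^{p/d}\otimes(\C^d\otimes\C^d)\otimes\C^{m/d}.
\]
For $g=(a,b)\in(\mathbb Z/d\mathbb Z)^2$ define $W_g\in M_d$ by $W_ge_k=\exp(2\pi ibk/d)\,e_{k+a}$. Then $W_gW_h\in\mathbb TW_{g+h}$ and $\Tr(W_g^*W_h)=d\delta_{gh}$. With $\Omega=d^{-1/2}\sum_ke_k\otimes e_k$, the vectors $(1\otimes W_g)\Omega$ form the orthonormal basis of $\C^d\otimes\C^d$ known from teleportation \cite{B}. Let $u$ be the constant unitary with columns $e_i\otimes(1\otimes W_g)\Omega\otimes e_j$. The operators $1\otimes(1\otimes W_g)\otimes e_{jk}$ span $F$ and are monomial in this basis. They are diagonal when $g=0$ and $j=k$, and have zero diagonal otherwise. By Lemma~\ref{criterion}(1), $B(u)$ is Cartan and $\dim B(u)_\epsilon=m/d$.
\end{proof}

\subsection{Spectra}\label{spectra}

Let $u$ be as in Lemma~\ref{criterion}(2). Every character of $B(u)$ factors through a fibre, so it has the form $b\mapsto\langle b(t)\xi,\xi\rangle$ for a column $\xi$ of $u(t)$. We call $t$ its \emph{height}. In particular, $\Spec B_\sigma$ is a graph with $m$ vertices at each of the heights $0$ and $1$, and one edge for each column. If $\sigma(i,j)=(i',j')$, the edge $(i,j)$ joins the vertex $j'$ at height $0$ to the vertex $j$ at height $1$.

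For $p=2$ all vertices have degree two, so the graph is a disjoint union of circles. A circle has \emph{order} $r$ if it has $2r$ edges. It then has $2r$ points at each height in $(0,1)$, and $r$ points at each of the heights $0$ and $1$. For $r\le m$, let $\sigma_r$ be the cycle $(2,1)\mapsto(2,2)\mapsto\dots\mapsto(2,r)\mapsto(2,1)$. Then $\Spec B_{\sigma_r}$ consists of one circle of order $r$ and $m-r$ circles of order one.

\section{Diagonals in the AD algebra}\label{limit}

\subsection{Existence}

Put $H_n=\C^2\otimes\C^{3^n}$ and $A_n=M_{3^n}(\widetilde{\mathbb I}_2)$, and fix a dense sequence $(t_n)$ in $(0,1)$. Identify $\C^{3^{n+1}}$ with $\C^{3^n}\oplus H_n$ by a bijection of the standard bases, so that $H_{n+1}=H_n\oplus(\C^2\otimes H_n)$. For any $f\in C([0,1],\mathcal B(H_n))$ set
\begin{equation}\label{connect}
\varphi_n(f)(t)=f(t)\oplus\bigl(1_2\otimes f(t_n)\bigr).
\end{equation}
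This map embeds $A_n$ in $A_{n+1}$, and $\mathcal A=\varinjlim(A_n,\varphi_n)$ is the algebra of \cite{C}. We regard each $A_n$ as a subalgebra of $\mathcal A$.

Fix $r\ge1$ and $N\ge1$ with $3^N\ge r$. For $n\ge N$ define
\[
u_N=u^{\sigma_r},\qquad u_{n+1}=\varphi_n(u_n),\qquad B_n=B(u_n)\subseteq A_n.
\]
If $u_n(\epsilon)=(1_2\otimes W)S$, then $u_{n+1}(\epsilon)=\bigl(1_2\otimes(W\oplus u_n(t_n))\bigr)(S\oplus1)$. By Lemma~\ref{criterion}, every $B_n$ is a $\mathrm C^*$-diagonal, with expectation $E_n(f)=u_n\Delta(u_n^*fu_n)u_n^*$. The map \eqref{connect} commutes with $\Delta$, so $E_{n+1}$ extends $E_n$ and $B_n\subseteq B_{n+1}$. Let $B=B^{[r]}$ be the closure of $\bigcup_nB_n$.

The following is a special case of results in \cite{DP,L1}. We prove it directly by two known arguments, from \cite{KS} for maximality and from \cite{DP} for faithfulness.

\begin{proposition}\label{diagonal}
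The algebra $B^{[r]}$ is a $\mathrm C^*$-diagonal of $\mathcal A$.
\end{proposition}

\begin{proof}
A state extending a character of $B$ is determined on each $A_n$, so it is unique. Hence $B$ separates the characters of any larger abelian $\mathrm C^*$-subalgebra, and is maximal abelian by the Stone--Weierstrass theorem. The map \eqref{connect} preserves monomial functions. By \eqref{normal}, each normalizer $x$ of $B_n$ therefore normalizes $B$, and these elements have dense span in $\mathcal A$.

The maps $E_n$ extend to an expectation $E\colon\mathcal A\to B$. For $x$ as above we have $E(x^*ax)=x^*E(a)x$, since $\Delta$ satisfies this identity for monomial matrices. So the closed left ideal $L=\{a:E(a^*a)=0\}$ is two-sided. It meets each $A_n$ trivially, so $\mathcal A\to\mathcal A/L$ is isometric on each $A_n$, and $L=0$.
\end{proof}

\subsection{The common spectrum}

Let $C\cong C(S^1)$ be the algebra of diagonal functions in $\widetilde{\mathbb I}_2$. Since $u_{n+1}$ is block diagonal, so is every element of $B_{n+1}$. The two blocks give $B_{n+1}\cong B_n\oplus\bigl(C\otimes(B_n)_{t_n}\bigr)$. Writing $X_n=\Spec B_n$, and $Z_n$ for its finite subset of points of height $t_n$, we get
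\begin{equation}\label{grow}
X_{n+1}=X_n\sqcup(S^1\times Z_n).
\end{equation}
The inclusion $X_n\subseteq X_{n+1}$ preserves heights, and the new circles have order one. The map dual to $\varphi_n$ fixes $X_n$ and collapses $S^1\times\{z\}$ to $z$.

We may thus regard the spaces $X_n$ as increasing subsets of $X=\Spec B=\varprojlim X_n$, and the coordinate maps $\rho_n\colon X\to X_n$ as retractions. Fix a compatible metric on $X$. The points $x$ and $\rho_n(x)$ have the same coordinates up to the $n$th, so
\[
c_n=\sup_{x\in X}\operatorname{dist}(x,\rho_n(x))\longrightarrow0.
\]

\begin{lemma}[{\cite[Theorem~0.2]{S}}]\label{characterization}
A compact metric space is homeomorphic to $\widetilde\sqcup(S^1)$ if it contains a countably infinite family of disjoint circles such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item their diameters tend to zero, and their union is dense;
\item each has empty interior;
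\item two distinct points not on a common circle of the family are separated by a clopen set.
\end{enumerate}
\end{lemma}

In \cite{S} the clopen set must contain or avoid each member of the family. For circles this is automatic.

\begin{theorem}\label{amalgam}
The space $X$ is homeomorphic to $\widetilde\sqcup(S^1)$. Its components with more than one point are the circles of the spaces $X_n$.
\end{theorem}

\begin{proof}
We check Lemma~\ref{characterization} for these circles. The second assertion then follows from (iii).

(i) The circles added in \eqref{grow} are collapsed by $\rho_n$, so have diameter at most $2c_n$. Every point of $X$ lies within $c_n$ of $X_n$.

(ii) Let $x$ lie on a circle $T$. Every tail of $(t_n)$ is dense, so there are points $z\in T\cap Z_n$ arbitrarily near $x$ with $n$ arbitrarily large. The circle $S^1\times\{z\}$ misses $T$ and lies within $c_n$ of $z$.

(iii) Suppose that no clopen set separates $x\ne y$. Then $\rho_n(x)$ and $\rho_n(y)$ lie on a common circle of $X_n$ for all $n$, and they are distinct for large $n$. For such $n$ the circle through $\rho_{n+1}(x)$ and $\rho_{n+1}(y)$ is not collapsed, so it lies in $X_n$. The sequences $\rho_n(x)$ and $\rho_n(y)$ are therefore eventually constant, and their limits $x$ and $y$ lie on a common circle.
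\end{proof}

\subsection{Nonuniqueness}

For $x,y\in X$, write $x\sim y$ if there is a nonzero bounded linear functional $\phi$ on $\mathcal A$ with
\begin{equation}\label{eigen}
\phi(bab')=x(b)\,\phi(a)\,y(b')\qquad(a\in\mathcal A,\ b,b'\in B).
\end{equation}
Let $\mu(B)$ be the supremum of $\#\{y\in T:x\sim y\}$ over all components $T$ of $X$ and all $x\in T$. This number is defined by the inclusion $B\subseteq\mathcal A$ alone, so it is invariant under conjugacy.

\begin{theorem}\label{nonconjugate}
We have $\mu(B^{[r]})=2r$. Hence no two of the diagonals $B^{[r]}$ are conjugate.
\end{theorem}

\begin{proof}
Let $x,y\in X_n$, and suppose that $\phi\ne0$ satisfies \eqref{eigen}. Choose $k\ge n$ and $a\in A_k$ with $\phi(a)\ne0$. The function $h(t)=t\cdot1$ in $B_k$ commutes with $a$, so $x(h)\phi(a)=\phi(a)y(h)$. Thus $x$ and $y$ have the same height.

Conversely, let $x,y\in X_n$ have the same height $t\in(0,1)$. They are given by columns $\xi,\eta$ of $u_n(t)$. For $k\ge n$ these vectors of $H_n\subseteq H_k$ are also columns of $u_k(t)$, and give the same points of $X_k$. By \eqref{connect}, the formulas
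\[
\phi(a)=\langle a(t)\eta,\xi\rangle\qquad(a\in A_k,\ k\ge n)
\]
are consistent. They define a contractive functional on $\mathcal A$ satisfying \eqref{eigen}, which is nonzero because $(A_n)_t=\mathcal B(H_n)$. Thus $x\sim y$.

By Section~\ref{spectra}, a circle of order $s$ therefore contributes exactly $2s$ to the supremum. By \eqref{grow} and Theorem~\ref{amalgam}, one component of $X$ is a circle of order $r$, and the others are circles of order one or points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} S.~Barlak and S.~Raum, \emph{Cartan subalgebras in dimension drop algebras}, J. Inst. Math. Jussieu \textbf{20} (2021), 725--755.

\bibitem{B} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres and W.~K. Wootters, \emph{Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels}, Phys. Rev. Lett. \textbf{70} (1993), 1895--1899.

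\bibitem{C} X.~Cui, \emph{Cartan subalgebras of dimension drop interval algebras and their inductive limits}, arXiv:2610.29539.

\bibitem{DP} A.~P. Donsig and D.~R. Pitts, \emph{Coordinate systems and bounded isomorphisms for triangular algebras}, arXiv:math/0506627.

\bibitem{KS} R.~V. Kadison and I.~M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem{K} A.~Kumjian, \emph{On $\mathrm C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{L1} X.~Li, \emph{Every classifiable simple $\mathrm C^*$-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{L2} X.~Li, \emph{Constructing Menger manifold $\mathrm C^*$-diagonals in classifiable $\mathrm C^*$-algebras}, arXiv:2005.08228.

\bibitem{LR} X.~Li and J.~Renault, \emph{Cartan subalgebras in $\mathrm C^*$-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1985--2010.

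\bibitem{R} J.~Renault, \emph{Cartan subalgebras in $\mathrm C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{S} J.~\'Swi\k{a}tkowski, \emph{The dense amalgam of metric compacta and topological characterization of boundaries of free products of groups}, Groups Geom. Dyn. \textbf{10} (2016), 407--471; arXiv:1410.4989.

\end{thebibliography}

\end{document}
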